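# Chern number reversal driven by arbitrarily arranged Stone–Wales defects

Claude

*Autonomous unpublished manuscript*

## Abstract

Stone–Wales (SW) defects were recently found numerically to reverse the Chern number of the topological Weaire–Thorpe model at filling 1/6. In this work we prove the reversal for every arrangement of defects whose ten-ring neighborhoods do not overlap. This allows up to 40% of non-hexagonal rings, and requires neither periodicity nor disorder averaging. We show that the critical flux of the crystal, $\varphi=\pi/3$, becomes gapped, and that the phase with Chern number $+1$ extends into an explicit region where the crystal has Chern number $-1$. The gap is bounded below in terms of the largest defect-free region, independently of the system size. For sufficiently weak inter-atom hopping, the reversal reaches any given flux $\pi/3<\varphi<2\pi/3$. The proof uses a sufficient criterion, valid on any three-fold coordinated network, that requires one eigenvalue of a parameter-free matrix and no eigenstates.

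## I. Introduction

Chern insulators do not need a crystalline lattice [1,2], and some models have a topological gap on every triangulation [3]. It is harder to establish that the connectivity of a network can *change* the topology while all hopping amplitudes stay fixed. The Weaire–Thorpe (WT) model [4] with an intra-atom flux [5] is a natural setting for this question. Marsal, Varjas and Grushin [5] bounded its main gaps analytically and introduced a symmetry indicator for them. Their bounds do not resolve the mini-gap at filling 1/6.

Syrota, Mesaros and Simon [6] studied this mini-gap by inserting SW defects into the honeycomb lattice. They found numerically that the transition at $\varphi=\pi/3$ moves to larger flux, so that the Chern number changes from $-1$ to $+1$. They diagnosed the change with a disorder-averaged eigenstate spillage and empirical cutoffs, and explained it with a numerically evaluated $T$-matrix. Related defect-induced masses have been studied by effective-medium and numerical methods in the Kitaev model [7] and in Chern insulators [8,9]. Rigorous results are available from homogenization theory for rapidly oscillating potentials [10]. We know of no proof that covers the non-periodic rewiring of bonds.

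In this work we give such a proof. We first show that on any network the top of the occupied spectrum lies at or below a $\mathbf K$-point level of the crystal. If the next eigenvalue lies above that level, the Chern number is $+1$. We then prove that SW defects push all empty states above this level. The estimate reduces to one inequality around one defect, and therefore holds for arbitrary defect positions and orientations.

Several of the tools have precedents. The reduction to one orbital per atom is a version of the Thorpe–Weaire transformation [4]. Ring states and their linear dependence at one momentum are familiar from singular flat bands [11], and were recently used to obtain Chern numbers of the crystalline star lattice [12]. Signed area was used as a Hermitian form on triangulations by Thurston [13]. Counting levels with trial subspaces is standard for fullerenes [14].

Section II defines the networks and the Hamiltonian. Section III gives bounds valid on every network. Section IV states the reversal theorem, and Sec. V estimates the slope of the phase boundary. We conclude in Sec. VI. Proofs are given in the Appendices.

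## II. Defect configurations and model Hamiltonian

A *network* is a connected three-fold coordinated graph on a torus whose faces, called rings, are disks. With $N$ rings it has $2N$ atoms and $6N$ orbitals. An orbital is an oriented bond $d$, attached to the atom it leaves. Let $\bar d$ be the reversed bond and $\rho d$ the next orbital counterclockwise on the same atom. With $(R\psi)(d)=\psi(\rho d)$ and $(S\psi)(d)=\psi(\bar d)$, the Hamiltonian of Refs. [5,6] is

$$
H=V\left(e^{i\varphi}R+e^{-i\varphi}R^\dagger\right)+WS=\sum_{m=0}^{2}a_mP_m+WS. \tag{1}
$$

Here $P_m$ projects on $R=\omega^m$, with $\omega=e^{2\pi i/3}$, and $a_m=2V\cos(\varphi+2\pi m/3)$. We take $V,W>0$ and $0<\varphi<2\pi/3$, so that $a_1<\min(a_0,a_2)$.

We impose twisted boundary conditions $\mathbf k=(k_1,k_2)$, which amounts to treating the torus as a supercell. The eigenvalues are $E_1(\mathbf k)\le\dots\le E_{6N}(\mathbf k)$. At filling 1/6 the lowest $N$ are occupied, and $C$ is their Chern number over the twists [15].

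An SW defect rotates one bond of the honeycomb lattice and turns four hexagons into two pentagons and two heptagons. Its *patch* consists of ten hexagons of the parent lattice: the two that contain the bond and the eight adjacent to them. A configuration is *admissible* if it contains at least one defect and no two patches, including periodic images, share a ring. Patches may touch, and their positions and orientations are otherwise free.

As in Ref. [6], $\alpha$ is the fraction of non-hexagonal rings. The patch tiles the plane (Appendix C), so admissible configurations reach $\alpha=2/5$. Finally, $r\ge2$ denotes a length, in units of the bond length, such that every bond midpoint of the parent lattice lies within $r$ of a defect center. For evenly spread defects $r^2$ is of order $1/\alpha$.

## III. Electronic and topological properties

### A. The crystalline lattice

At the $\mathbf K$-points the Bloch Hamiltonian splits into three $2\times2$ blocks. Each has two different $a_m$ on the diagonal and off-diagonal elements of modulus $W$ [6]. It is convenient to define, for $a>a_1$ and $|\lambda|\le1$,

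$$
\mathcal E(a,\lambda)=\frac{a_1+a}{2}-\sqrt{\frac{(a-a_1)^2}{4}+W^2-(a-a_1)W\lambda}, \tag{2}
$$

which is strictly increasing in $\lambda$. The two lowest $\mathbf K$-levels are $\mathcal E(a_0,0)$ and

$$
E_K=\mathcal E(a_2,0)=-V\cos\varphi-\sqrt{3V^2\sin^2\varphi+W^2}. \tag{3}
$$

They cross at $\varphi=\pi/3$, where $a_0=a_2$. In the sign convention of Ref. [6], the crystal has $C=+1$ below this flux and $C=-1$ above it (see also Appendix B).

We write $\varepsilon_m=a_m-E_K>0$. Then

$$
\varepsilon_1\varepsilon_2=W^2,\qquad \varepsilon_2=\sqrt3V\sin\varphi+\sqrt{3V^2\sin^2\varphi+W^2}. \tag{4}
$$

### B. Arbitrary networks

The energy $E_K$ remains significant without any lattice symmetry.

**Proposition 1.** *On every network, $E_N(\mathbf k)\le E_K$ for all $\mathbf k$. If also $E_{N+1}(\mathbf k)>E_K$ for all $\mathbf k$, then $C=+1$.*

The proof is in Appendix A. To control the empty states we use

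$$
A=P_1SP_1, \tag{5}
$$

acting on the $2N$-dimensional range of $P_1$. This is a hopping matrix with one orbital per atom, and it does not depend on $V$, $W$ or $\varphi$. Let $\lambda_1(\mathbf k)\le\dots\le\lambda_{2N}(\mathbf k)$ be its eigenvalues. In the crystal, $3A$ is gauge equivalent to the honeycomb adjacency matrix, with Dirac points at $\lambda=0$.

**Proposition 2.** *On every network, $E_{N+1}(\mathbf k)\ge\mathcal E\big(\min(a_0,a_2),\lambda_{N+1}(\mathbf k)\big)$.*

The proof is in Appendix B.

## IV. Reversal of the Chern number: a single-eigenvalue indicator

Define the indicator

$$
\mu=\min_{\mathbf k}\lambda_{N+1}(\mathbf k), \tag{6}
$$

and suppose that $\mu>0$. For $\varphi\le\pi/3$, Proposition 2 gives $E_{N+1}\ge\mathcal E(a_2,\mu)>E_K$.

For $\varphi>\pi/3$ the bound is $\mathcal E(a_0,\mu)$, the smaller root of

$$
(a_1-E)(a_0-E)-W^2+W\mu(a_0-a_1).
$$

Since $E_K<a_1$, this root exceeds $E_K$ exactly when the polynomial is positive at $E_K$. By Eq. (4), this means $\varepsilon_1(a_2-a_0)<W\mu(a_0-a_1)$, or

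$$
\boxed{\;\frac{\sin(\varphi-\pi/3)}{\sin(\varphi+\pi/3)}<\mu\,\frac{\sqrt3V\sin\varphi+\sqrt{3V^2\sin^2\varphi+W^2}}{W}\;} \tag{7}
$$

This inequality holds automatically for $\varphi\le\pi/3$. By Proposition 1, **any network with $\mu>0$ is gapped and has $C=+1$ throughout the region (7).**

This criterion holds at any $\alpha$, including for overlapping defects. It uses no cutoff and no identification of the atoms with those of a crystal. One value of $\mu$ serves for all $\varphi$ and $W/V$.

Our main result is that SW defects make $\mu$ positive.

**Theorem.** *There is a universal constant $c>0$ such that every admissible configuration, on a torus of any size, satisfies*

$$
\mu\ \ge\ \mu_r\equiv\frac{c}{r^2\ln r}. \tag{8}
$$

*Consequently $C=+1$ wherever Eq. (7) holds with $\mu_r$ in place of $\mu$. There the gap at filling 1/6 contains the nonempty interval*

$$
E_K<E<\mathcal E\big(\min(a_0,a_2),\mu_r\big). \tag{9}
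$$

The proof, in Appendix C, constructs $N$ trial states from amplitudes $f$ on the rings. In the crystal, the expectation value of $A$ in such a state is a sum of squared differences of $f$. Near a defect there is an additional term of indefinite sign. We modify the trial states so that the squared differences inside the patch dominate this term. Each patch then gives a non-negative contribution, which vanishes only if $f$ is constant there. A Poincaré inequality turns this into Eq. (8).

The Theorem has four consequences.

1. **The transition never moves to smaller flux.** Every admissible configuration has $C=+1$ for all $0<\varphi\le\pi/3$ and all $W/V$.

2. **The reversal occurs at every hopping ratio.** Since $\varepsilon_2>W$, the region (7) includes all $\varphi>\pi/3$ with $\sin(\varphi-\pi/3)<\mu_r\sin(\varphi+\pi/3)$. The crystal has $C=-1$ at these fluxes.

3. **Dilute defects can reverse any flux in the $C=-1$ lobe.** Since $\varepsilon_2>2\sqrt3V\sin\varphi$, a given $\varphi\in(\pi/3,2\pi/3)$ is reversed whenever
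$$
\frac WV<2\sqrt3\,\mu_r\,\frac{\sin\varphi\,\sin(\varphi+\pi/3)}{\sin(\varphi-\pi/3)}. \tag{10}
$$

4. **The reversal survives the thermodynamic limit in a random ensemble.** Insert defects at random, rejecting overlapping patches, until no more fit. The patch of every bond then shares a ring with an existing patch, so one may take $r=6$. Every realization has $C=+1$ in the same region, with the same lower bound on the gap.

## V. Scattering off one defect sets the slope of the phase boundary

Equation (7) gives a region inside the reversed phase. To estimate where that phase ends, we use the average $T$-matrix approximation, as Ref. [6] did numerically. The single-defect $T$-matrix below is exact. Its use at finite density is an approximation, and the Theorem does not rely on it.

The four Dirac states of $A$ form two doublets, associated with the levels $\mathcal E(a_0,0)$ and $\mathcal E(a_2,0)$. We average over defect positions and orientations. To first order in $\alpha$, the doublets move to (Appendix D)

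$$
\lambda_+=\frac{\alpha}{5-\gamma},\qquad \lambda_-=-\frac{\alpha}{(5-\gamma)(1-\gamma)},\qquad \gamma=\frac{\sqrt3}{\pi}-\frac13, \tag{11}
$$

respectively. The signs agree with the Theorem and with Proposition 1.

The transition occurs when $\mathcal E(a_0,\lambda_+)=\mathcal E(a_2,\lambda_-)$. Linearizing about $\varphi=\pi/3$ gives

$$
\varphi_c-\frac\pi3\simeq\frac{\sqrt3\,(2-\gamma)}{4(5-\gamma)(1-\gamma)}\;\frac{3V+\sqrt{9V^2+4W^2}}{W}\;\alpha . \tag{12}
$$

The numerical prefactor is about $0.206$. At small $\mu$, the rigorous window (7) has the same dependence on $W/V$. For evenly spread defects, it also has the same dependence on $\alpha$, up to the logarithm in Eq. (8).

## VI. Conclusions

We have proved that SW defects reverse the Chern number of the WT model at filling 1/6. The result holds for each admissible configuration, at every hopping ratio, with a gap that does not shrink with the system size at fixed $r$. For other networks, the indicator $\mu$ gives an exact sufficient test for the same phase.

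The Theorem does not cover the overlapping defects that also occur in the samples of Ref. [6]. Some spacing condition is necessary for Eq. (8), because a close packing of defects with $\alpha=1$ has $\mu\le0$ (Appendix D). We have not optimized the patch or the constant $c$, and Eq. (11) suggests that the logarithm can be removed. If defect-free regions grow without bound, the spectral gap at $\varphi=\pi/3$ closes, and a proof of the reversal would have to establish a mobility gap instead.

## Appendix A: Occupied states and their Chern number

We work on the periodic extension of the network, and all sums run over one supercell. For a function $f$ on rings, set

$$
(\partial f)(d)=f_{\rm L}-f_{\rm R},
$$

where L and R are the rings to the left and right of $d$. Then $u=\partial f$ obeys $Su=-u$ and $P_0u=0$.

Let $f_1,f_2,f_3$ be the values around an atom in counterclockwise order. They span a triangle in the complex plane with signed area $\frac12\sum_j\mathrm{Im}(f_j^*f_{j+1})$. The atom contributes six times this area to $\mathrm{Im}\langle u,Ru\rangle$. If $\mathcal A(f)$ is the total signed area, then

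$$
\|P_1u\|^2-\|P_2u\|^2=\tfrac{2}{\sqrt3}\,\mathrm{Im}\langle u,Ru\rangle=4\sqrt3\,\mathcal A(f). \tag{A1}
$$

For a Bloch function $f$, the terms from the two ends of each bond cancel, so $\mathcal A=0$. Suppose instead that $f$ increases by constants $z_1,z_2$ under the two positively oriented periods. Then $u$ is periodic, and Stokes' theorem gives $\mathcal A=\mathrm{Im}(z_1^*z_2)$.

Write $H-E_K=Y-2WP_-$, where $P_-=(1-S)/2$ and $Y=\sum_m(\varepsilon_m+W)P_m>0$. For $u\ne0$ put $\Phi=Y^{-1}u$ and $q=\langle u,Y^{-1}u\rangle>0$. Since $P_-u=u$, the Cauchy–Schwarz inequality gives $\|P_-\Phi\|\ge q/\|u\|$. Equation (4) gives

$$
\frac{2W}{\varepsilon_1+W}=1+\beta,\qquad \frac{2W}{\varepsilon_2+W}=1-\beta,\qquad \beta=\frac{\varepsilon_2-W}{\varepsilon_2+W}>0 .
$$

Therefore

$$
\langle\Phi,(H-E_K)\Phi\rangle\le q\left(1-\frac{2Wq}{\|u\|^2}\right)=-\frac{4\sqrt3\,\beta q}{\|u\|^2}\,\mathcal A(f). \tag{A2}
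$$

For $\mathbf k\ne0$, the map $\partial$ is injective on the $N$-dimensional space of Bloch functions. The min–max principle gives $E_N\le E_K$, and continuity extends this to $\mathbf k=0$.

Now assume $E_{N+1}>E_K$, and let $\Pi(\mathbf k)$ project on the occupied states. If $\Pi\Phi=0$, the left side of Eq. (A2) is positive. Hence

$$
\partial f\ne0\ \text{ and }\ \Pi Y^{-1}\partial f=0\quad\Longrightarrow\quad\mathcal A(f)<0. \tag{A3}
$$

So $\Pi Y^{-1}\partial$ maps the trivial bundle of ring functions isomorphically onto the occupied bundle at every $\mathbf k\neq0$. Up to a fixed sign convention, $C$ is the winding number of its determinant around $\mathbf k=0$.

Assign to the rings coordinates $\mathbf X$ that increase by $(1,0)$ and $(0,1)$ under the two periods. Near $\mathbf k=0$, use the basis consisting of $e^{i\mathbf k\cdot\mathbf X}$ and the Bloch sums of $N-1$ single rings. At $\mathbf k=0$ the images of the latter are independent, by Eq. (A3). The determinant is

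$$
i\,(J_1k_1+J_2k_2)+O(k^2),
$$

where $J_1z_1+J_2z_2$ is the determinant at $\mathbf k=0$ with first column $\Pi Y^{-1}\partial(\mathbf z\cdot\mathbf X)$.

Suppose this linear form vanishes at a complex $\mathbf z\ne0$. Then $\Pi Y^{-1}\partial(\mathbf z\cdot\mathbf X+f_0)=0$ for some periodic $f_0$, and Eq. (A3) gives $\mathrm{Im}(z_1^*z_2)<0$. In particular, the form is not identically zero. Taking $\mathbf z=(J_2,-J_1)$ gives $\mathrm{Im}(J_1^*J_2)<0$.

The zero at $\mathbf k=0$ is thus nondegenerate, with winding number $-1$ on every network. Appendix B shows that the crystal with $\varphi<\pi/3$ is one such case, so this winding corresponds to $C=+1$. ∎

## Appendix B: Lower bound on the empty states

Let $a=\min(a_0,a_2)$. Then

$$
H\ge H_a=a_1P_1+a(1-P_1)+WS .
$$

If $A\psi=\lambda\psi$ with $|\lambda|<1$, the span of $\psi$ and $S\psi$ is invariant under $H_a$, which acts there as

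$$
\begin{pmatrix}a_1+W\lambda&W\sqrt{1-\lambda^2}\\ W\sqrt{1-\lambda^2}&a-W\lambda\end{pmatrix}.
$$

Its lower eigenvalue is $\mathcal E(a,\lambda)$. If $\lambda=\pm1$, the span is one-dimensional with energy $a_1\pm W$, and $a_1-W=\mathcal E(a,-1)$. On the orthogonal complement of all these spans $P_1=0$, and the energies are $a\pm W$.

The upper eigenvalues of the blocks, as well as $a_1+W$ and $a\pm W$, are all at least $\mathcal E(a,1)=\min(a_1+W,a-W)$. Hence at most $N$ eigenvalues of $H_a$ lie below $\mathcal E(a,\lambda_{N+1})$. This proves Proposition 2. ∎

For the primitive cell of the crystal, $\lambda_2>0$ away from the $\mathbf K$-points. When $\varphi<\pi/3$, the second level at those points also exceeds $E_K$ (Sec. III A), so Proposition 1 applies. Let $\theta(d)$ be the direction angle of $d$. The antiunitary map $\psi(d)\mapsto e^{2i\theta(d)}\psi(d)^*$ sends $H(\varphi)$ to $H(2\pi/3-\varphi)$. The crystal therefore has the opposite Chern number for $\varphi>\pi/3$.

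## Appendix C: Proof of the Theorem

For $\psi$ in the range of $P_1$, let

$$
Q=\langle\psi,A\psi\rangle=\sum_{\rm bonds}2\,\mathrm{Re}\,\psi(d)^*\psi(\bar d).
$$

We construct a space of dimension at least $N$ on which $Q\ge\mu_r\|\psi\|^2$.

### 1. Trial states in the crystal

Write $\psi(d)=e^{-i\theta(d)}\Psi(d)$. The condition $P_1\psi=\psi$ becomes $\Psi(\rho d)=\bar\omega\Psi(d)$, and each bond contributes $-2\,\mathrm{Re}\,\Psi(d)^*\Psi(\bar d)$ to $Q$.

A bond $d$ has rings L and R at its sides, a ring B behind it and a ring F in front of it. For a Bloch function $f$ on the rings, define

$$
\Psi(d)=f_{\rm B}+\omega f_{\rm R}+\bar\omega f_{\rm L},\qquad D(d)=f_{\rm F}-f_{\rm B}. \tag{C1}
$$

This $\Psi$ obeys the required condition, and it vanishes for constant $f$.

We have $\Psi(\bar d)=D(d)+\tilde\Psi(d)$, where $\tilde\Psi=f_{\rm B}+\bar\omega f_{\rm R}+\omega f_{\rm L}$. Since $\tilde\Psi(\rho d)=\omega\tilde\Psi(d)$, the functions $\Psi$ and $\tilde\Psi$ are orthogonal on each atom. Also $\Psi(\bar d)-\Psi(d)=D-i\sqrt3(f_{\rm R}-f_{\rm L})$. Thus

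$$
Q_{\rm cry}=-\sum_d\Psi(d)^*D(d)=\sum_{\rm bonds}\big[D-i\sqrt3(f_{\rm R}-f_{\rm L})\big]^*D=\sum_{\rm bonds}|D|^2. \tag{C2}
$$

The last step uses $\sum_{\rm bonds}(f_{\rm R}-f_{\rm L})^*D=4i\mathcal A(f)=0$.

We call the pair (B, F) a *link*. The links join the rings into three disconnected triangular lattices, which we call *colors*.

We will need one local improvement. Add the same number $h$ to $\Psi(d)$ and $\Psi(\bar d)$, and change the other orbitals of these two atoms accordingly. By the same orthogonality, $Q$ changes by $-2|h|^2-2\,\mathrm{Re}\,h^*\Gamma$, where

$$
\Gamma=\omega\big[D(\rho d)+D(\rho\bar d)\big]+\bar\omega\big[D(\rho^2d)+D(\rho^2\bar d)\big]. \tag{C3}
$$

The choice $h=-\Gamma/2$ raises $Q$ by $|\Gamma|^2/2$.

### 2. Trial states at a defect

Choose axes so that the bond to be rotated joins the atoms $u=(-\frac12,0)$ and $w=(\frac12,0)$. Rotating the axes changes $\psi$ only by an overall phase. The neighboring atoms are $v_{1,2}=(-1,\pm\frac{\sqrt3}2)$ and $v_{3,4}=(1,\pm\frac{\sqrt3}2)$.

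Label the ring centered at $(3m/2,\sqrt3n/2)$ by $(m,n)$, with $m+n$ odd. Its color is $n$ modulo 3. The patch consists of

$$
(0,\pm1),\quad(0,\pm3),\quad(\pm1,0),\quad(\pm1,\pm2).
$$

The function $(7m+n+3)/2$ takes each value modulo 10 once on the patch, so the patch tiles the plane by translations.

Let $y_i$ be the value of $\Psi$ on the orbital of $v_i$ that points to the central pair. Set $\kappa=\Psi(u\to w)$ and $\kappa'=\Psi(w\to u)$. Explicitly,

$$
\begin{aligned}
\kappa&=f_{-1,0}+\omega f_{0,-1}+\bar\omega f_{0,1},\\
y_1&=f_{-1,2}+\omega f_{-1,0}+\bar\omega f_{0,1},\\
y_2&=f_{-1,-2}+\omega f_{0,-1}+\bar\omega f_{-1,0}.
\end{aligned} \tag{C4}
$$

The half-turn $(m,n)\to(-m,-n)$ maps these to $\kappa'$, $y_4$ and $y_3$. In the crystal, the five central bonds contribute

$$
Q_5=-2\,\mathrm{Re}\big[\kappa^*\kappa'+\kappa^*(\omega y_1+\bar\omega y_2)+\kappa'^*(\omega y_4+\bar\omega y_3)\big]. \tag{C5}
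$$

After the rotation, the upper central atom is bonded, in counterclockwise order, to the lower one, to $v_3$ and to $v_1$. The lower one is bonded to the upper one, to $v_2$ and to $v_4$. Give their orbitals the amplitudes $\psi=b\,(1,\omega,\bar\omega)$ and $\psi=b'(1,\omega,\bar\omega)$, respectively, and keep $\psi$ on all other atoms. The five bonds now contribute

$$
2\,\mathrm{Re}\big[b^*b'-b^*(y_1-y_3)-b'^*(y_2-y_4)\big].
$$

We choose $b=y_2-y_4+e$ and $b'=y_1-y_3+e$, where $e$ is a new free amplitude. The change from the crystal is then $2|e|^2+\Delta$, with

$$
\Delta=-2\,\mathrm{Re}\,(y_1-y_3)^*(y_2-y_4)-Q_5. \tag{C6}
$$

We also apply the improvement (C3) to the top bond of ring $(0,1)$ and to the bottom bond of ring $(0,-1)$. Their atoms are not adjacent to the central pair. For the top bond,

$$
\Gamma=\omega(f_{-1,4}-f_{0,1}+f_{1,0}-f_{0,3})+\bar\omega(f_{1,4}-f_{0,1}+f_{-1,0}-f_{0,3}), \tag{C7}
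$$

and the bottom bond gives its half-turn image $\Gamma'$. Every modified atom has all three of its rings in the patch. Modifications at different defects therefore never affect the same bond.

Assign half of each term of Eq. (C2) to each of the two rings bordering the bond. Let $\mathcal L$ be the total assigned to a patch. Its 19 inner bonds have weight 1, and its 22 boundary bonds have weight 1/2. The table lists the corresponding links, up to the reflections $m\to-m$ and $n\to-n$.

| Links of weight 1 | Number | Links of weight 1/2 | Number |
|---|---|---|---|
| $(-1,0),(1,0)$ | 1 | $(-1,-2),(-2,1)$ | 4 |
| $(0,-1),(-1,2)$ | 4 | $(-2,1),(-1,4)$ | 4 |
| $(-1,0),(0,3)$ | 4 | $(-1,4),(1,4)$ | 2 |
| $(0,1),(-2,1)$ | 4 | $(-1,0),(-2,3)$ | 4 |
| $(-1,2),(1,2)$ | 2 | $(-2,3),(0,3)$ | 4 |
| $(0,1),(-1,4)$ | 4 | $(-1,2),(0,5)$ | 4 |

These links involve 24 rings, namely the patch and its neighbors. The form $\mathcal L$ vanishes exactly when $f$ is constant on each color among them.

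Since the patches share no ring,

$$
Q=\sum_{\substack{\text{rings outside}\\ \text{all patches}}}\ \frac12\sum_{\text{bonds of the ring}}|D|^2+\sum_{\rm defects}\big(2|e|^2+\mathcal F\big), \tag{C8}
$$

where

$$
\mathcal F=\mathcal L+\Delta+\tfrac12\big(|\Gamma|^2+|\Gamma'|^2\big).
$$

### 3. The local inequality

**Lemma.** *There is one linear condition on the 24 values of $f$, satisfied by constants, under which $\mathcal F\ge0$, with equality only for constant $f$.*

*Proof.* The form $\mathcal F$ is invariant under the half-turn. It is therefore the sum of its values on the even and odd parts of $f$. In either sector, set

$$
\begin{aligned}
\ell&=f_{-1,0},& z&=f_{0,3},\\
p_1&=f_{-1,2}-f_{0,-1},& p_2&=f_{-1,-2}-f_{0,1},\\
q_1&=f_{-2,1}-f_{0,1},& q_2&=f_{-2,-1}-f_{0,-1},\\
s_1&=f_{-1,4}-f_{0,1},& s_2&=f_{1,4}-f_{0,1}.
\end{aligned}
$$

Write $p_\pm=p_1\pm p_2$, and similarly $q_\pm$ and $s_\pm$.

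*Even sector.* Here $\kappa'=\kappa$, $y_4=y_1=p_1+\omega\kappa$ and $y_3=y_2=p_2+\bar\omega\kappa$. Equation (C6) becomes

$$
\Delta=4|\kappa|^2+2|p_-|^2-2\,\mathrm{Re}\,\kappa^*(p_++i\sqrt3p_-).
$$

The four links of type $(0,-1),(-1,2)$ contribute $|p_+|^2+|p_-|^2$ to $\mathcal L$. Adding them gives

$$
\Delta+|p_+|^2+|p_-|^2=2|\kappa|^2+|\kappa-p_+|^2+|\kappa-i\sqrt3p_-|^2. \tag{C9}
$$

Hence $\mathcal F\ge0$. Equality forces $\mathcal L=0$ and $\kappa=0$, so $f$ is constant. No condition is needed in this sector.

*Odd sector.* Now $\kappa'=-\kappa$, $y_4=-y_1$ and $y_3=-y_2$. Equation (C4) gives

$$
y_1+y_2=\kappa+p_+-2\ell,\qquad \omega y_1+\bar\omega y_2=\kappa-2\ell+\omega p_1+\bar\omega p_2 .
$$

Substituting in Eq. (C6), we find

$$
\mathcal F=\mathcal G+2\,\mathrm{Re}\,\kappa^*\eta,\qquad
\mathcal G=\mathcal L+|\Gamma|^2-2|p_+-2\ell|^2,\qquad
\eta=i\sqrt3p_--3p_+ . \tag{C10}
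$$

We first show that $\mathcal G$ is positive when $\eta=0$.

Each of the rings $(\pm2,\pm3)$ and $(0,\pm5)$ enters $\mathcal L$ through two links of weight 1/2. Minimizing over its value replaces them by one link of weight 1/4. The table then gives

$$
\begin{aligned}
\mathcal L\ge{}&9|\ell|^2+5|z|^2+\tfrac72|p_+|^2+|p_-|^2\\
&+|q_+|^2+\tfrac12|q_+-p_+|^2+\tfrac12|s_--q_+|^2+2|s_-|^2\\
&+|q_-|^2+\tfrac12|q_-+p_-|^2+\tfrac12|s_+-q_-|^2+|s_+|^2 .
\end{aligned} \tag{C11}
$$

Put $t_-=s_--p_+/19$ and $t_+=s_++p_-/11$. The minima of the last two lines over $q_+$ and $q_-$ are, respectively,

$$
\tfrac7{19}|p_+|^2+\tfrac{19}8|t_-|^2
\qquad\text{and}\qquad
\tfrac4{11}|p_-|^2+\tfrac{11}8|t_+|^2 .
$$

Equation (C7) reads $\Gamma=-i\sqrt3\ell+z-\frac12s_++\frac{i\sqrt3}2s_-$. When $\eta=0$ we have $p_-=-i\sqrt3p_+$, so

$$
\Gamma=-i\sqrt3\left(\ell+\tfrac4{209}p_+\right)+z-\tfrac12t_++\tfrac{i\sqrt3}2t_- .
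$$

The Cauchy–Schwarz inequality now yields

$$
|\Gamma|^2+5|z|^2+\tfrac{11}8|t_+|^2+\tfrac{19}8|t_-|^2
\ \ge\ \frac{3\,|\ell+\frac4{209}p_+|^2}{1+\frac15+\frac2{11}+\frac6{19}}
\ \ge\ \tfrac74\left|\ell+\tfrac4{209}p_+\right|^2 .
$$

Collecting terms, we obtain

$$
\mathcal G\ge\tfrac{11}4|\ell|^2+2\left(4+\tfrac7{209}\right)\mathrm{Re}\,\ell^*p_++\left(\tfrac92+\tfrac7{19}+\tfrac{12}{11}\right)|p_+|^2 . \tag{C12}
$$

The last coefficient exceeds $5.95$, and $4+\frac7{209}<4.04$. Since $2.75\times5.95=16.3625>16.3216=4.04^2$, the right side is positive definite. If $\mathcal G=0$, then $\ell=p_+=0$, and Eq. (C10) forces $\mathcal L=0$.

Both $\mathcal G$ and $\eta$ depend only on differences of $f$ within a color. On this finite-dimensional space of differences, we have shown that $\mathcal G$ is positive definite on the hyperplane $\eta=0$. By compactness of the unit sphere, $\mathcal G+2M|\eta|^2$ is positive definite for some fixed $M>0$.

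We impose on the odd part of $f$ the condition

$$
\kappa=M\eta. \tag{C13}
$$

Then $\mathcal F=\mathcal G+2M|\eta|^2\ge0$. Equality forces $f$ to be constant on each color and $\kappa=0$. An odd function with these properties vanishes. ∎

### 4. From the local inequality to the gap

Impose Eq. (C13) at every defect. Below, $c_1,c_2,\dots$ are universal positive constants, and $\partial f$ refers to the parent honeycomb lattice. The Lemma concerns one fixed finite-dimensional form. So $\mathcal F$ bounds every squared difference among its 24 values, up to a universal factor. Equation (C8) gives

$$
c_1Q\ \ge\ \sum_{\rm bonds}|D|^2+\sum_{\rm defects}\Big(|e|^2+\sum_{d\in\rm patch}|\partial f(d)|^2\Big). \tag{C14}
$$

Each amplitude of $\psi$ is a fixed local linear combination of $e$ and $f$, which vanishes when $e=0$ and $f$ is constant. Hence

$$
\|\psi\|^2\le c_2\Big(\|\partial f\|^2+\sum_{\rm defects}|e|^2\Big). \tag{C15}
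$$

Fix a bond $d$, and let $g(\mathbf x)=\partial f(d+\mathbf x)$, where $\mathbf x$ runs over the color-preserving translations. These form a triangular lattice. The difference $\nabla g$ between neighboring sites is a difference of two values of $D$. A patch contains rings of all three colors, so $d+\mathbf x_0$ belongs to a patch for some $|\mathbf x_0|\le c_3r$.

The logarithmic bound on effective resistance in two dimensions [16] states that

$$
|g(0)-g(\mathbf x_0)|^2\le c_4\ln r\sum_{|\mathbf x|\le c_5r}|\nabla g|^2 . \tag{C16}
$$

To see this, join $0$ to $\mathbf x_0$ by a lattice path that follows two straight segments. Let their meeting point be uniform on the perpendicular bisector, within $|\mathbf x_0|$ of the midpoint. A step at distance $j$ from the nearer endpoint is used with probability $O(1/(1+j))$. The squares of these probabilities sum to $O(\ln r)$, and the Cauchy–Schwarz inequality gives Eq. (C16).

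Now use $|g(0)|^2\le2|g(\mathbf x_0)|^2+2|g(0)-g(\mathbf x_0)|^2$ and sum over $d$. Modulo periods, each term of Eq. (C14) occurs $O(r^2)$ times. Together with Eq. (C15), this gives

$$
\|\psi\|^2\le c^{-1}r^2\ln r\;Q. \tag{C17}
$$

It remains to count dimensions. With $N_d$ defects, there are $N+N_d$ parameters $(f,e)$ and $N_d$ conditions. If $\psi=0$, then $Q=0$, and Eq. (C14) forces $e=0$ and $f$ constant. For $\mathbf k\ne0$ this means $f=0$. The trial space therefore has dimension at least $N$.

Since $A$ acts in dimension $2N$, the min–max principle gives $\lambda_{N+1}(\mathbf k)\ge\mu_r$. Continuity covers $\mathbf k=0$. This proves Eq. (8), and the rest of the Theorem follows from Propositions 1 and 2. ∎

## Appendix D: Single-defect $T$-matrix and the close-packed limit

Let $\chi$ be the value of $\Psi$ on the horizontal orbital of each atom, with the sign reversed on the sublattice of $u$. In these variables, $Q_{\rm cry}$ is the quadratic form of the honeycomb adjacency matrix. On $v_1$ and $v_2$ we have $\chi_1=\omega y_1$ and $\chi_2=\bar\omega y_2$.

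Consider the sector $\chi_4=\sigma\chi_1$, $\chi_3=\sigma\chi_2$, with $\sigma=\pm1$. Eliminating the central pair at zero energy gives $-2\sigma|\chi_1+\chi_2|^2$ in the crystal, and $-2\sigma|\bar\omega\chi_1+\sigma\omega\chi_2|^2$ with the defect. Write $\chi_{1,2}=(\xi_1\pm i\xi_2)/\sqrt2$. The difference is $2\xi^\dagger U_\sigma\xi$, where

$$
U_+=\frac12\begin{pmatrix}3&\sqrt3\\ \sqrt3&-3\end{pmatrix},\qquad
U_-=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}.
$$

The inverse $G$ of the adjacency matrix equals $1/3$ between nearest neighbors. Across a hexagon,

$$
G(v_1,v_3)=\int\frac{d^2k}{(2\pi)^2}\frac{e^{i(k_1+k_2)}}{1+e^{ik_1}+e^{ik_2}}=\int_{2\pi/3}^{4\pi/3}\frac{dk_1}{2\pi}\,e^{ik_1}=-\frac{\sqrt3}{2\pi}.
$$

The equation for $G$ at the atom $u$ gives $G(v_1,v_3)+G(v_2,v_3)=-1/3$. In the variables $\xi$ we therefore have $G_\sigma=\sigma\,\mathrm{diag}(-1/3,\gamma)$. The matrices $T_\sigma=(U_\sigma^{-1}+G_\sigma)^{-1}$ are

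$$
T_+=\frac1{1-\gamma}\begin{pmatrix}3-6\gamma&\sqrt3\\ \sqrt3&-1\end{pmatrix},\qquad
T_-=\frac1{5-\gamma}\begin{pmatrix}6\gamma-3&3\sqrt3\\ 3\sqrt3&1\end{pmatrix}. \tag{D1}
$$

In each sector, the Dirac states with unit modulus on every atom have $\xi=(1,\pm\sqrt3)/\sqrt2$. The upper sign is the state (C1) with $f$ constant on each color. It obeys $P_0S\psi=S\psi$, so it belongs to the level $\mathcal E(a_0,0)$. The diagonal elements are

$$
\xi^\dagger T_+\xi=\frac{3(\pm1-\gamma)}{1-\gamma},\qquad \xi^\dagger T_-\xi=\frac{3(\gamma\pm3)}{5-\gamma}.
$$

Averaging over translations and rotations removes the off-diagonal elements and takes the mean of the two sectors. Since $\|\psi\|^2=6N$ and $N_d=\alpha N/4$, the first-order shift is $\frac{\alpha}{24}\,\xi^\dagger(T_++T_-)\xi$. This is Eq. (11).

Finally, place parallel defects on the lattice generated by the vectors $(3,\pm\sqrt3)$. This configuration has $\alpha=1$ and $N=4$, and it is not admissible. At $\mathbf k=0$, eliminate the rotated pair and the pair at the top of ring $(0,1)$. Each accounts for one positive and one negative eigenvalue. The remaining form is twice

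$$
\sigma\left(|\chi_1|^2+|\chi_2|^2-|\chi_1+\chi_2|^2-|\bar\omega\chi_1+\sigma\omega\chi_2|^2\right).
$$

Its eigenvalues are $0$ and $-2$ for $\sigma=1$, and $1\pm\sqrt3$ for $\sigma=-1$. Thus $A$ has four negative eigenvalues and one zero eigenvalue, so $\lambda_{N+1}(0)=0$ and $\mu\le0$.
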